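\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{questions*}{Questions}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\of}{\subseteq}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\tr}{tr}

\title[Reflection for strictly positive measures]{Reflection for strictly positive measures is a large cardinal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magidor and Plebanek asked for which cardinals $\kappa$ a Boolean algebra must carry a strictly positive finitely additive measure whenever all its subalgebras of size less than $\kappa$ do, and whether $\kappa=\cont^+$ can have this property under GCH. We answer both questions. The property holds exactly when every $\kappa$-complete filter extends to a finitely additive measure, defined on all subsets, whose null sets form a $\sigma$-ideal. Under the continuum hypothesis or Martin's axiom, this says precisely that $\kappa$ is $\omega_1$-strongly compact, and so the second question has a negative answer. In ZFC alone, there is an algebra with no strictly positive measure all of whose subalgebras of size $\aleph_1$ are $\sigma$-centered.
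\end{abstract}

\maketitle

\section{Strictly positive measures}

A Boolean algebra can be regarded as an algebra of events, and one may then hope for an assignment of probabilities under which no possible event receives probability zero. By a \emph{measure} on a Boolean algebra $B$ we shall mean a finitely additive function $\mu:B\to[0,1]$ with $\mu(1)=1$. It is \emph{strictly positive} if $\mu(a)>0$ for every nonzero $a$, and when there is such a measure we say that $B$ is an \emph{SPM algebra}. The study of these algebras goes back to Horn and Tarski \cite{HT}, and Kelley \cite{Kelley} characterized them as those whose nonzero elements can be divided into countably many families of positive intersection number. Every SPM algebra is ccc, while Gaifman \cite{Gaifman} found a ccc algebra of size continuum $\cont$ that is not SPM.

\subsection{Closure properties}

Let us collect the standard facts that we need. Subalgebras of SPM algebras are SPM. So are countable products, since strictly positive measures $\mu_n$ on the factors combine to give $\sum_n2^{-n-1}\mu_n$. In particular the \emph{$\sigma$-centered} algebras, those embedding into $P(\omega)$, are SPM, and these include the countable algebras. The free algebra $\Clop(2^I)$ of clopen subsets of a Cantor cube is SPM by virtue of the coin-tossing measure, and when $|I|\leq\cont$ it is $\sigma$-centered, because the cube is then separable. Finally, a measure on a subalgebra always extends to a measure on the whole algebra \cite{HT}. An algebra with a dense SPM subalgebra is therefore SPM.

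\subsection{The reflection problem}

Kelley's criterion calls for a decomposition of the entire algebra. When there is none, can the failure be detected in a small part of the algebra?

\begin{definition}
An uncountable cardinal $\kappa$ is a \emph{reflection cardinal} (for strictly positive measures) if every Boolean algebra whose subalgebras of size less than $\kappa$ are all SPM is itself SPM.
\end{definition}

Magidor and Plebanek \cite{MP} observe that $\aleph_1$ is not a reflection cardinal, and that $\aleph_2$ is not one under $\mathrm{MA}_{\omega_1}$. Adapting an argument of Fremlin \cite[8R]{FremlinRVM}, they show that $\cont$ is a reflection cardinal under the axiom $\mathrm{NMA}^-$, which provides for each set $I$ a countably additive probability measure on all subsets of $[I]^{<\cont}$ such that every $i\in I$ belongs to almost every member of $[I]^{<\cont}$. In the other direction, varying a construction of Farah and Veli\v{c}kovi\'c \cite{FV}, they show that $\cont^+$ is not a reflection cardinal in the constructible universe. That construction uses $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$ and a nonreflecting stationary subset of $\omega_2$ consisting of ordinals of countable cofinality. Such stationary sets can be eliminated by collapsing a large cardinal, and they pose the following two problems.

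\begin{questions*}[{\cite[problems 1.1, 1.2]{MP}}]\
\begin{enumerate}
\item Which cardinals are reflection cardinals?
\item Is it consistent with GCH that $\cont^+$ is a reflection cardinal?
\end{enumerate}
\end{questions*}

We shall answer the second question negatively in corollary \ref{Corollary.Counterexamples}, and the first in main theorems \ref{Theorem.Main} and \ref{Theorem.Main-two-valued}.

\section{Measures whose null sets form a $\sigma$-ideal}

The answer will be expressed in terms of a weak form of countable additivity. All filters and ideals in this article are proper.

\begin{definition}
A measure on a $\sigma$-algebra $\Sigma$ of subsets of a set $X$ is \emph{$\sigma$-null} if every countable union of null sets is null. A measure \emph{extends} a filter $F\of\Sigma$ if it gives measure one to every member of $F$. A \emph{uniform} measure on a cardinal $\lambda$ is a measure on $P(\lambda)$ vanishing on the bounded sets.
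\end{definition}

Countably additive measures are $\sigma$-null, and the two-valued $\sigma$-null measures are just the countably complete ultrafilters. Armstrong and Prikry \cite{AP} studied when a finitely additive measure space is a countable union of null sets, and Kumar and Kunen \cite{KK} showed that Lebesgue measure can have a $\sigma$-null extension to all sets even when there is no real-valued measurable cardinal at most $\cont$.

To produce a $\sigma$-null measure it suffices to find a measure for which the null sets cannot cover too much.

\begin{lemma}\label{Lemma.Conditioning}
Suppose that $\nu$ is a measure on a $\sigma$-algebra $\Sigma$ of subsets of $X$, that $F\of\Sigma$ is a countably complete filter, and that no member of $F$ is covered by countably many $\nu$-null sets. Then some $\sigma$-null measure on $\Sigma$ extends $F$.
\end{lemma}

\begin{proof}
Let $J$ consist of the $A\in\Sigma$ such that, for some $Y\in F$, the set $A\cap Y$ is covered by countably many null sets. This family is closed under countable unions, since $F$ is countably complete, and $X\notin J$ by hypothesis. By taking a countable union, we can find $N\in J$ with $\nu(N)$ as large as possible. If $A\in J$, then $\nu(A\setminus N)=\nu(A\cup N)-\nu(N)=0$. Conversely, if $\nu(A\setminus N)=0$, then $A\in J$. In particular $\nu(X\setminus N)>0$, and
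$$A\mapsto\frac{\nu(A\setminus N)}{\nu(X\setminus N)}$$
is a measure whose null ideal is exactly the $\sigma$-ideal $J$. It extends $F$, because $J$ contains the complement of every member of $F$.
\end{proof}

The null ideal of a $\sigma$-null measure is an \emph{$\omega_1$-saturated} $\sigma$-ideal, meaning that there is no uncountable family of pairwise disjoint sets outside it. We shall need two classical facts about such ideals, both proved by the methods of Ulam \cite{Ulam}. We give the proofs, since in the first we want to keep track of how many sets are used.

\begin{lemma}\label{Lemma.Ulam}
Suppose that $\lambda$ is an infinite cardinal and that no cardinal at most $\lambda$ is weakly inaccessible. Then there is a $\sigma$-algebra $\Sigma$ on $\lambda$, of size at most $\lambda^{\aleph_0}$ and containing all intervals, such that no $\omega_1$-saturated $\sigma$-ideal of $\Sigma$ contains every singleton.
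\end{lemma}

\begin{proof}
Take $M\prec H_{\lambda^+}$ of size $\lambda$ with $\lambda+1\of M$, and let $\Sigma$ be the $\sigma$-algebra generated by $M\cap P(\lambda)$. Suppose that $J$ is such an ideal. Say that a function $g:\lambda\to\tau$ in $M$ \emph{shatters} a set $Z\in\Sigma\setminus J$ if $Z\cap g^{-1}\{i\}\in J$ for all $i<\tau$. The identity shatters $\lambda$, so there is a least ordinal $\tau\leq\lambda$ for which some $g:\lambda\to\tau$ in $M$ shatters some $Z\in\Sigma\setminus J$. Fix such $g$ and $Z$.

By minimality $\tau$ is a cardinal, and it is uncountable since $J$ is a $\sigma$-ideal. For $\beta<\tau$ the set $\set{x\in Z\mid g(x)<\beta}$ is in $J$, since otherwise it would be shattered by a function into $\beta$. It follows that $\tau$ is regular, for if $f\in M$ maps $\operatorname{cf}(\tau)$ cofinally into $\tau$, then $x\mapsto\min\set{i\mid g(x)<f(i)}$ also shatters $Z$. As $\tau$ is not weakly inaccessible, $\tau=\rho^+$ for an infinite cardinal $\rho$.

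Choose in $M$ a sequence of injections $e_\beta:\beta\to\rho$ for $\beta<\tau$. For each $\alpha<\tau$, the set $\set{x\in Z\mid g(x)>\alpha}$ is not in $J$, and by the minimality of $\tau$ it is not shattered by the function $x\mapsto e_{g(x)}(\alpha)$, taken to be $0$ where undefined. So there is $i_\alpha<\rho$ with
$$Z_\alpha=\set{x\in Z\mid g(x)>\alpha\text{ and }e_{g(x)}(\alpha)=i_\alpha}\notin J.$$
Uncountably many $\alpha$ have the same $i_\alpha$, and the corresponding sets $Z_\alpha$ are pairwise disjoint, since each $e_\beta$ is injective. This contradicts saturation.
\end{proof}

\begin{lemma}\label{Lemma.Dichotomy}
If $J$ is an $\omega_1$-saturated $\sigma$-ideal of $P(X)$, then either some countably complete ultrafilter on $X$ is disjoint from $J$, or there is a function $g:X\to2^\omega$ with all its fibers in $J$.
\end{lemma}

\begin{proof}
If some $Z\notin J$ cannot be split into two sets outside $J$, then the ultrafilter $\set{A\of X\mid Z\setminus A\in J}$ is as required. Otherwise, build a tree of sets $Z_t$ indexed by binary sequences $t$ of countable length. Start with $Z_\varnothing=X$, split each $Z_t\notin J$ into two sets outside $J$, take intersections at limits, and stop whenever $Z_t\in J$. Every $x\in X$ lies in a terminal set, since otherwise $\omega_1$ many disjoint sets outside $J$ would split off from its branch. The terminal sets therefore partition $X$ into at most $\cont$ many members of $J$.
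\end{proof}

\section{Reflection from $\sigma$-null measures}

Let us first see how $\sigma$-null measures give rise to reflection. The idea is to average measures coming from the small subalgebras, as in \cite[8R]{FremlinRVM} and \cite[theorem 2.2]{MP}. Countable additivity turns out to be more than that argument requires.

\begin{lemma}[averaging]\label{Lemma.Averaging}
Suppose that $\nu$ is a $\sigma$-null measure on $P(X)$ and that $B_x$, for $x\in X$, are SPM subalgebras of $B$. If each element of $B$ belongs to $B_x$ for a non-null set of $x$, then $B$ is SPM.
\end{lemma}

\begin{proof}
For each $x$, extend a strictly positive measure on $B_x$ to a measure $\mu_x$ on $B$. Using the integral of bounded functions with respect to a finitely additive measure, put
$$\mu(a)=\int_X\mu_x(a)\,d\nu(x).$$
This is a measure on $B$. If $a\neq0$, then $\set{x\mid\mu_x(a)>0}$ is not null. Since $\nu$ is $\sigma$-null, one of the sets $\set{x\mid\mu_x(a)>1/n}$ is not null, and so $\mu(a)>0$.
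\end{proof}

The next lemma allows us to use a measure on $\rho^+$ for an algebra of size $\rho$, which will take care of singular cardinals. The division into cases is familiar from the theory of decomposable ultrafilters \cite{KP}.

\begin{lemma}\label{Lemma.Step}
Suppose that $B$ has uncountable size $\rho$ and that all its subalgebras of smaller size are SPM. If there is a uniform $\sigma$-null measure on $\rho$ or on $\rho^+$, then $B$ is SPM.
\end{lemma}

\begin{proof}
Write $B=\set{a_\xi\mid\xi<\rho}$, and for $s\of\rho$ let $B(s)$ be the subalgebra generated by $\set{a_\xi\mid\xi\in s}$. It is SPM whenever $|s|<\rho$. If the measure is on $\rho$, we apply lemma \ref{Lemma.Averaging} to the subalgebras $B(\beta)$ for $\beta<\rho$.

Suppose that the measure is on $\rho^+$. Fix injections $e_\beta:\beta\to\rho$ for $\beta<\rho^+$, and for $\alpha<\rho^+$ and $i<\rho$ let
$$A_{\alpha,i}=\set{\beta<\rho^+\mid\beta>\alpha\text{ and }e_\beta(\alpha)<i}.$$
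It may be that for some $\alpha$ all the sets $A_{\alpha,i}$ are null. In this case let $B_\beta=B(e_\beta(\alpha))$ for $\beta>\alpha$, and $B_\beta=\{0,1\}$ otherwise. Then $a_\xi\in B_\beta$ for all $\beta>\alpha$ outside $A_{\alpha,\xi+1}$, and lemma \ref{Lemma.Averaging} applies.

Otherwise, for every $\alpha$ some $A_{\alpha,i}$ is not null. By the pigeonhole principle there are a single $i<\rho$ and distinct ordinals $\alpha_\xi$, for $\xi<\rho$, such that no $A_{\alpha_\xi,i}$ is null. Let $s_\beta=\set{\xi<\rho\mid\beta\in A_{\alpha_\xi,i}}$. Since $e_\beta$ is injective, $|s_\beta|\leq|i|<\rho$. And since $a_\xi\in B(s_\beta)$ for every $\beta\in A_{\alpha_\xi,i}$, lemma \ref{Lemma.Averaging} applies again.
\end{proof}

\begin{theorem}\label{Theorem.Measures-to-reflection}
If $\kappa$ is uncountable and every successor cardinal $\lambda>\kappa$ carries a uniform $\sigma$-null measure, then $\kappa$ is a reflection cardinal.
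\end{theorem}

\begin{proof}
Given an algebra that is not SPM, take a subalgebra of least size $\rho$ that is not SPM. By lemma \ref{Lemma.Step} there is no uniform $\sigma$-null measure on $\rho^+$, and so $\rho<\kappa$.
\end{proof}

\section{The box algebra of a filter}

For the converse, we should like to turn a filter $F$ on a set $X$ into an algebra whose small subalgebras are SPM, but on which any strictly positive measure would yield a $\sigma$-null extension of $F$. The quotient $P(X)/F$ has the second feature when $F$ is countably complete, but it is usually not even ccc. We shall instead lift the subsets of $X$ to a free algebra, and let the filter govern only which \emph{infinite sequences} of lifted sets are to count as events.

Fix throughout this section a $\sigma$-algebra $\Sigma$ of subsets of $X$ and a countably complete filter $F\of\Sigma$.

\subsection{Boxes}

Let $K$ be the Cantor cube $2^\Sigma$. As in Bing's example G \cite{Bing}, each $x\in X$ determines a point $\hat x\in K$, where $\hat x(A)=1$ just in case $x\in A$. The \emph{trace} of a clopen set $c\of K$ is
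$$\tr(c)=\set{x\in X\mid\hat x\in c}.$$
The generator $[A]=\set{z\in K\mid z(A)=1}$ has trace $A$, and so $\tr$ is a homomorphism from $\Clop(K)$ onto $\Sigma$.

Pairwise disjoint sets $A_0,A_1,\ldots$ in $\Sigma$ are the traces of pairwise disjoint clopen sets, namely,
\begin{equation}\label{Equation.Lift}
c_i=[A_i]\setminus\bigcup_{j<i}[A_j].\tag{$*$}
\end{equation}
If $A_0,\ldots,A_r$ is a finite partition of $X$, then the complement of $c_0\cup\dots\cup c_r$ has empty trace, and by adding it to $c_r$ we obtain a partition of $K$ with the same traces. Thus for every finite subalgebra $E\of\Sigma$ there is a homomorphism
$$h_E:E\to\Clop(K)\qquad\text{with}\qquad\tr(h_E(A))=A\text{ for all }A\in E.$$

\begin{definition}
A \emph{box} is a set $b=\prod_{n<\omega}c_n\of K^\omega$, where each $c_n$ is a nonempty clopen subset of $K$. Its \emph{limit} is the set
$$\lim(b)=\set{x\in X\mid\hat x\in c_n\text{ for all but finitely many }n},$$
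which belongs to $\Sigma$. We say that $b$ is an \emph{$F$-box} if $\lim(b)\in F$. The \emph{box algebra} $\B(F)$ is the algebra of subsets of $K^\omega$ generated by the $F$-boxes.
\end{definition}

Every box is nonempty and determines its factors, and $\B(F)$ has size at most $|\Sigma|^{\aleph_0}$. Let $\pi_n:K^\omega\to K$ be the $n$th projection. For every clopen $c\of K$ the cylinder $\pi_n^{-1}(c)$ belongs to $\B(F)$, since it is either empty or a box with limit $X$.

\subsection{Small subalgebras}

For $x\in X$, let $\B_x$ be the subalgebra of $\B(F)$ generated by those $F$-boxes $b$ with $x\in\lim(b)$.

\begin{lemma}\label{Lemma.Local}
Each $\B_x$ embeds into the product $\prod_{m\geq1}\Clop(K^m)$ of countably many free algebras.
\end{lemma}

\begin{proof}
Let $\iota_m:K^m\to K^\omega$ be the map that extends a sequence of length $m$ by the constant value $\hat x$. For a box $b=\prod_nc_n$, the preimage $\iota_m^{-1}(b)$ is either $\prod_{n<m}c_n$ or empty, and in both cases it is clopen. So $a\mapsto\langle\iota_m^{-1}(a)\mid m\geq1\rangle$ is a homomorphism from $\B_x$ into the product.

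To see that it is injective, consider any $z\in K^\omega$ and any box $b$ with $x\in\lim(b)$. For all sufficiently large $m$ we have
$$z\in b\quad\Longleftrightarrow\quad\iota_m(z\restrict m)\in b.$$
Indeed, if $z\in b$, this holds because $\hat x\in c_n$ for all large $n$; and if $z\notin b$, it holds as soon as $m$ exceeds some $n$ with $z(n)\notin c_n$. The equivalence, for all large $m$, passes to finite Boolean combinations. So if $a\in\B_x$ contains a point $z$, then $\iota_m^{-1}(a)$ is nonempty for all large $m$.
\end{proof}

\begin{corollary}\label{Corollary.Local}
Suppose that $\kappa$ is uncountable and that any fewer than $\kappa$ members of $F$ have a common point. Then every subalgebra of $\B(F)$ of size less than $\kappa$ embeds into a countable product of free algebras, and hence is SPM. If its size is also at most $\cont$, then it is $\sigma$-centered.
\end{corollary}

\begin{proof}
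The subalgebra lies within the algebra generated by fewer than $\kappa$ many $F$-boxes. Their limits have a common point $x$, and so it is contained in $\B_x$. If its size is at most $\cont$, then its image in each $\Clop(K^m)$ involves at most $\cont$ many free generators and so embeds into $P(\omega)$. The subalgebra then embeds into $P(\omega)^\omega\cong P(\omega)$.
\end{proof}

\subsection{Measures on the whole algebra}

Magidor and Plebanek defeat a given measure by adjoining a countable intersection of independent clopen sets to which it must assign measure zero, using $\diamondsuit$ to predict the measure \cite[proposition 3.4 and section 4]{MP}. Our boxes play the same role. No prediction is needed, however, since all the $F$-boxes are present at once, and a measure can escape them only by encoding a $\sigma$-null extension of $F$.

\begin{theorem}\label{Theorem.Box}
If $\B(F)$ is SPM, then some $\sigma$-null measure on $\Sigma$ extends $F$. When $\Sigma=P(X)$, the converse holds as well.
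\end{theorem}

\begin{proof}
Let $\mu$ be a strictly positive measure on $\B(F)$, and let $\mu_n(c)=\mu(\pi_n^{-1}(c))$ be its $n$th marginal, a measure on $\Clop(K)$. The finite subalgebras $E$ of $\Sigma$ form a directed set, so there is an ultrafilter $U$ on them containing $\set{E\mid A\in E}$ for each $A\in\Sigma$. Define
$$\nu_n(A)=\lim_{E\to U}\mu_n(h_E(A))\qquad\text{and}\qquad\nu=\sum_{n<\omega}2^{-n-1}\nu_n.$$
Each $\mu_n\circ h_E$ is a measure on $E$, and so each $\nu_n$ is a measure on $\Sigma$, as is $\nu$.

By lemma \ref{Lemma.Conditioning}, it suffices to show that no $Y\in F$ is covered by $\nu$-null sets $A_n$ for $n<\omega$. Suppose that there is such a cover. Taking finite unions and discarding initial terms, we may assume that the $A_n$ are increasing and nonempty. Since $\nu_n(A_n)=0$, there is a finite subalgebra $E_n$ containing $A_n$ for which the clopen set $c_n=h_{E_n}(A_n)$ satisfies $\mu_n(c_n)<2^{-n}$. The trace of $c_n$ is $A_n$, so $c_n$ is nonempty, and the box $b=\prod_nc_n$ has limit $\bigcup_nA_n\supseteq Y$. Thus $b$ is a nonzero element of $\B(F)$. But $b\of\pi_n^{-1}(c_n)$ for every $n$, and so $\mu(b)=0$, contrary to strict positivity.

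For the converse, each element of $\B(F)$ is a Boolean combination of finitely many $F$-boxes, and so it belongs to $\B_x$ for all $x$ in some member of $F$. Lemmas \ref{Lemma.Local} and \ref{Lemma.Averaging} now provide a strictly positive measure.
\end{proof}

A similar argument applies to submeasures. Recall that a \emph{submeasure} on a Boolean algebra is a monotone, subadditive function $\varphi$ into $[0,\infty)$ with $\varphi(0)=0$, and that it is \emph{exhaustive} if $\varphi(a_i)\to0$ for every sequence of pairwise disjoint elements $a_i$. Every measure is an exhaustive submeasure.

\begin{theorem}\label{Theorem.Box-submeasure}
If $\B(F)$ carries a strictly positive exhaustive submeasure, then some $\omega_1$-saturated $\sigma$-ideal of $\Sigma$ contains the complement of every member of $F$.
\end{theorem}

\begin{proof}
Given such a submeasure $\varphi$, define for $A\in\Sigma$
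$$\psi_n(A)=\inf\set{\varphi(\pi_n^{-1}(c))\mid c\in\Clop(K)\text{ and }A\of\tr(c)}.$$
Each $\psi_n$ is a submeasure, and it is exhaustive because disjoint sequences lift to disjoint sequences by \eqref{Equation.Lift}. Call $A$ \emph{negligible} if $\psi_n(A)=0$ for all $n$. Finite unions of negligible sets are negligible.

If some $Y\in F$ were covered by negligible sets $A_n$, which we may again take to be increasing and nonempty, then we could choose clopen sets $c_n$ with $A_n\of\tr(c_n)$ and $\varphi(\pi_n^{-1}(c_n))<2^{-n}$. Their product would be an $F$-box of submeasure zero, which is impossible. Since $F$ is countably complete, the negligible sets and the complements of members of $F$ therefore generate a proper $\sigma$-ideal $J$. Among uncountably many pairwise disjoint sets outside $J$, infinitely many would satisfy $\psi_n(A)>1/k$ for the same $n$ and $k$, contrary to exhaustivity. So $J$ is $\omega_1$-saturated.
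\end{proof}

\section{Failures of reflection in ZFC}

The box algebra of the tail filter on a successor cardinal already settles the second question, with an example of the least possible size.

\begin{theorem}\label{Theorem.Counterexample}
Suppose that $\rho$ is an infinite cardinal and that no cardinal at most $\rho$ is weakly inaccessible. Then there is a Boolean algebra $B$ of size at most $(\rho^+)^{\aleph_0}$ such that
\begin{enumerate}
\item every subalgebra of size at most $\rho$ is SPM, and is $\sigma$-centered if its size is also at most $\cont$; but
\item $B$ carries no strictly positive measure, nor even a strictly positive exhaustive submeasure.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Sigma$ as in lemma \ref{Lemma.Ulam} for $\lambda=\rho^+$, let $F$ consist of the members of $\Sigma$ containing a nonempty final segment of $\lambda$, and let $B=\B(F)$. Its size is at most $|\Sigma|^{\aleph_0}\leq\lambda^{\aleph_0}$. Any $\rho$ many members of $F$ have a common point, and so (1) holds by corollary \ref{Corollary.Local}. Every singleton is the complement of a member of $F$, and so (2) holds by theorem \ref{Theorem.Box-submeasure} and the choice of $\Sigma$.
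\end{proof}

The cases $\rho=\aleph_1$ and $\rho=\cont$ read as follows.

\begin{corollary}\label{Corollary.Counterexamples}\
\begin{enumerate}
\item There is a Boolean algebra of size at most $\max(\aleph_2,\cont)$ that is not SPM, although all its subalgebras of size at most $\aleph_1$ are $\sigma$-centered.
\item If no cardinal at most $\cont$ is weakly inaccessible, then there is a Boolean algebra of size $\cont^+$ that is not SPM, although all its subalgebras of size at most $\cont$ are $\sigma$-centered.
\end{enumerate}
In particular, CH implies that $\cont^+$ is not a reflection cardinal.
\end{corollary}

Every continuous map from the Stone space of $B$ into a cube $[0,1]^\rho$ factors through the Stone space of a subalgebra of size at most $\rho$. So the first statement provides in ZFC a compact space that is not the support of any Radon probability measure, although all its Hausdorff continuous images of weight at most $\aleph_1$ are separable.

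\section{Reflection is equivalent to the extension of filters}

We have now assembled both halves of the answer to the first question. The last two conditions below are analogous to Ketonen's characterization of strong compactness \cite{Ketonen} and to Usuba's version of it for $\omega_1$-strong compactness \cite{Usuba}.

\begin{maintheorem}\label{Theorem.Main}
For every uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is a reflection cardinal.
\item A Boolean algebra is SPM whenever each of its subalgebras of size less than $\kappa$ embeds into a countable product of free algebras.
\item Every $\kappa$-complete filter on a set $X$ is extended by a $\sigma$-null measure on $P(X)$.
\item Every regular cardinal $\lambda\geq\kappa$ carries a uniform $\sigma$-null measure.
\item Every successor cardinal $\lambda>\kappa$ carries a uniform $\sigma$-null measure.
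\end{enumerate}
\end{maintheorem}

\begin{proof}
Statement (1) implies (2) because countable products of free algebras are SPM. Assume (2), and let $F$ be a $\kappa$-complete filter on $X$. Form $\B(F)$ with $\Sigma=P(X)$. By corollary \ref{Corollary.Local} this algebra satisfies the hypothesis of (2), and so it is SPM. Theorem \ref{Theorem.Box} then gives the measure required for (3). Applying (3) to the tail filter on $\lambda$ gives (4), of which (5) is a special case. Finally, (5) implies (1) by theorem \ref{Theorem.Measures-to-reflection}.
\end{proof}

One consequence is that the two instances of reflection considered in \cite{MP}, at $\cont$ and at $\cont^+$, are the same statement.

\begin{corollary}\label{Corollary.Limit}\
\begin{enumerate}
\item If $\rho$ is uncountable and $\rho^+$ is a reflection cardinal, then so is $\rho$. The least reflection cardinal, if there is one, is therefore a limit cardinal.
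\item If there is a reflection cardinal, then there is an inner model with a measurable cardinal.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (4) of the main theorem for $\rho^+$ implies condition (5) for $\rho$, and $\aleph_1$ is not a reflection cardinal. For the second statement, condition (4) provides an $\omega_1$-saturated $\sigma$-ideal of some $P(\lambda)$ containing all singletons, and Solovay \cite{Solovay} proved that such an ideal yields an inner model with a measurable cardinal.
\end{proof}

\subsection{Strong compactness}

Following Bagaria and Magidor \cite{BM}, an uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter. This is the two-valued form of condition (3), and such a cardinal is at least as large as the first measurable. The two forms can differ only if there is a suitable measure on the continuum.

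\begin{lemma}\label{Lemma.No-measure}
Assume either that no cardinal at most $\cont$ is weakly inaccessible or that Martin's axiom holds. Then no $\sigma$-null measure on $P(2^\omega)$ vanishes on all singletons.
\end{lemma}

\begin{proof}
The first case follows from lemma \ref{Lemma.Ulam}. For the second we use three standard consequences of Martin's axiom (see \cite{FremlinMA}): a union of fewer than $\cont$ null sets for a Borel probability measure on $2^\omega$ is null; any fewer than $\cont$ functions in $\omega^\omega$ are eventually dominated by a single function; and every ccc Boolean algebra of size less than $\cont$ is $\sigma$-centered.

Suppose that $\nu$ is such a measure. We claim that every $Y\of2^\omega$ of size less than $\cont$ is $\nu$-null. Let $m$ be the countably additive Borel measure agreeing with $\nu$ on clopen sets. The countably many points of positive $m$-measure form a $\nu$-null set, and so we may assume that $Y$ contains none of them. Then $Y$ is $m$-null, and there are open sets $V_n\supseteq Y$ with $m(V_n)<2^{-n}$. Write $V_n$ as an increasing union of clopen sets $C_{n,k}$. For $y\in Y$, let $f_y(n)$ be the least $k$ with $y\in C_{n,k}$, and let $f$ eventually dominate every $f_y$. Then
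$$Y\of\bigcup_{l<\omega}\ \bigcap_{n\geq l}C_{n,f(n)}.$$
Each of these intersections is $\nu$-null, because $\nu(C_{n,f(n)})=m(C_{n,f(n)})<2^{-n}$. This proves the claim.

Transferring $\nu$ along a bijection, we obtain a uniform $\sigma$-null measure on the cardinal $\cont$. All subalgebras of Gaifman's algebra of size less than $\cont$ are ccc and hence $\sigma$-centered. By lemma \ref{Lemma.Step}, Gaifman's algebra would be SPM, which it is not.
\end{proof}

\begin{maintheorem}[two-valued form]\label{Theorem.Main-two-valued}
Assume CH, or more generally either Martin's axiom or that no cardinal at most $\cont$ is weakly inaccessible. Then $\kappa$ is a reflection cardinal if and only if it is $\omega_1$-strongly compact.
\end{maintheorem}

\begin{proof}
An $\omega_1$-strongly compact cardinal satisfies condition (3) of main theorem \ref{Theorem.Main}. Conversely, let $\kappa$ be a reflection cardinal and $F$ a $\kappa$-complete filter on $X$. Take a $\sigma$-null measure $\nu$ on $P(X)$ extending $F$, and apply lemma \ref{Lemma.Dichotomy} to its null ideal. If some $g:X\to2^\omega$ had null fibers, then $A\mapsto\nu(g^{-1}(A))$ would contradict lemma \ref{Lemma.No-measure}. So there is a countably complete ultrafilter containing no null set, and this ultrafilter extends $F$.
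\end{proof}

\subsection{Reflection at the continuum}

Some hypothesis on the continuum is needed in that theorem, since $\mathrm{NMA}^-$ makes $\cont$ a reflection cardinal. One might suspect that reflection at $\cont$ is simply equivalent to $\mathrm{NMA}^-$. Let us show that it is not, so that the $\sigma$-null measures of main theorem \ref{Theorem.Main} cannot in general be taken countably additive. We use the ideals induced by ground-model ultrafilters in a Cohen extension, which go back to Prikry \cite{Prikry}; see also \cite{KK}.

\begin{theorem}
If $\kappa$ is strongly compact, then after adding $\kappa$ many Cohen reals, $\kappa=\cont$ is a reflection cardinal, but there is no uniform countably additive measure on $\cont$. In particular, $\mathrm{NMA}^-$ fails there.
\end{theorem}

\begin{proof}
Let $G$ be generic for $\mathrm{Add}(\omega,\kappa)$, which preserves cofinalities, and let $\lambda\geq\kappa$ be regular. In $V$, take a $\kappa$-complete ultrafilter on $\lambda$ extending the tail filter. Let $j:V\to M$ be its ultrapower and let $\delta$ be the ordinal represented by the identity, so that $j(\alpha)<\delta<j(\lambda)$ for all $\alpha<\lambda$. The embedding fixes every condition, and it sends the forcing to $\mathrm{Add}(\omega,\kappa)\times\mathbb Q$, where $\mathbb Q$ adds Cohen reals indexed by $j(\kappa)\setminus\kappa$. So if $H\of\mathbb Q$ is generic over $V[G]$, the embedding lifts to $j:V[G]\to M[G\times H]$.

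Working in $V[G]$, assign to each $A\of\lambda$ the Boolean value $h(A)$ of the statement $\delta\in j(A)$, computed in the completion of $\mathbb Q$. Then $h$ is a homomorphism sending bounded sets to $0$. It takes countable unions to joins, because $j(\bigcup_nA_n)=\bigcup_nj(A_n)$. The completion of $\mathbb Q$ has a dense free subalgebra and so carries a strictly positive measure $\mu$. Therefore $\mu\circ h$ is a uniform $\sigma$-null measure on $\lambda$, and $\kappa$ is a reflection cardinal in $V[G]$ by main theorem \ref{Theorem.Main}.

Meanwhile, the Cohen reals that we added form a set $L\of2^\omega$ of size $\cont$ meeting every meager set in a countable set. A uniform countably additive measure on $\cont$ could be transferred to $L$, giving a Borel probability measure on $2^\omega$ that vanishes on all meager sets. This is impossible, since a Borel probability measure vanishing on points has a dense $G_\delta$ null set. Finally, $\mathrm{NMA}^-$ would provide such a measure on the regular cardinal $\cont$, by projecting the measure on $[\cont]^{<\cont}$ along $s\mapsto\sup s$.
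\end{proof}

\section{Concluding remarks}

Having no strictly positive measure is a second-order property of a Boolean algebra, and so by Magidor's theorem \cite{Magidor} it reflects below the first supercompact cardinal. Reflection principles obtained in this way can often be moved down to $\aleph_2$ by collapsing. Farah and Magidor \cite{FM}, for instance, showed that after the L\'evy collapse of a supercompact cardinal to $\aleph_2$, a compact space is Corson as soon as its continuous images of weight $\aleph_1$ are. Since the earlier counterexample under CH for strictly positive measures depended on a nonreflecting stationary set, one might have expected the same here. The box algebra explains why this does not happen. Every countably complete filter is represented by an algebra, and to put a strictly positive measure on that algebra one must actually extend the filter.

What we have not determined is the exact consistency strength of the existence of a reflection cardinal with no assumption on the continuum. Under CH or Martin's axiom it is that of an $\omega_1$-strongly compact cardinal, by main theorem \ref{Theorem.Main-two-valued}. We do not know whether it can be lower when the continuum is large and Martin's axiom fails.

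\end{document}
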